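\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\ul}{\underline}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \textbf{Step #1:} \emph{#2}}

\title{Shearing congruences of null geodesics, CR structures,\\
and Einstein metrics of Weyl types III and N in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
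We study Lorentzian Einstein manifolds of arbitrary dimension whose Weyl tensor is of type III or N and which do not belong to the Kundt class. We prove that the optical matrix of the aligned congruence of null geodesics has rank two and is conformal on its image, and that the Einstein equations reduce to data on a three-dimensional CR manifold.

If the congruence is non-twisting, we give the general local form of the metric. If it is twisting, we show that a metric of type III is a warped product with a four-dimensional Einstein fibre, and that a metric of type N is a warped product with an Einstein fibre of dimension four or five. An explicit five-dimensional solution shows that the last case occurs.
\end{abstract}

\section{Introduction}
The \emph{optical matrix} of a congruence of null geodesics $\mc{K}$, generated by a vector field $k$ on a Lorentzian manifold $(\mc{M},g)$, is the endomorphism $A=\nabla k$ of the screen bundle $k^\perp/k$. Its trace, its tracefree symmetric part and its skew-symmetric part are the expansion, the shear and the twist of $\mc{K}$. When $A$ vanishes, $g$ belongs to the \emph{Kundt class}.

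In dimension four, an algebraically special Einstein metric carries a non-shearing congruence by the Goldberg--Sachs theorem \cite{GS}. The leaf space is a CR manifold, and the field equations descend to it \cite{LN,HLN}. Those of Weyl types III and N are exact models of gravitational radiation. The expanding non-twisting ones are due to Robinson and Trautman \cite{RT}. Explicit twisting solutions of type N are scarce, the best known being those of Leroy \cite{Leroy} and Hauser \cite{Hauser}.

Taghavi-Chabert \cite{TC} extended the CR reduction to twisting non-shearing congruences in higher even dimensions, under a condition on the Weyl tensor. The resulting Einstein metrics form a three-parameter family over each almost CR--Einstein manifold. To reach types III and N, one must allow the congruence to shear. Recent classification results with shear, such as \cite{KO}, assume that $A$ is invertible and concern type II. For types III and N, the following is known; see \cite{OPP13} for a review.
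\begin{itemize}
\item For type N, a non-zero optical matrix has rank two and is conformal on its image \cite{PPCM}. The same reference proves this for type III in dimension five, in the absence of twist, and under genericity assumptions. It leaves the general twisting case open.
\item Examples in every dimension are obtained from four-dimensional ones by taking warped products \cite{Brinkmann,OPP10}.
\item In dimension five, the algebraically special Einstein metrics whose optical matrix has rank two have been reduced to differential equations in three variables \cite{RGT,FGR}.
\end{itemize}

In this article, we settle the form of the optical matrix, carry out the CR reduction in all dimensions, and determine in which dimensions there are solutions other than warped products. We write $n\geq4$ for the dimension and $\mathrm{Ric}=(n-1)\Lambda g$ for the Einstein equations. We call an Einstein manifold \emph{radiative} if its Weyl tensor is everywhere of type III or everywhere of type N, and the optical matrix of the aligned congruence $\mc{K}$ vanishes nowhere. \emph{Twisting} means that the twist vanishes nowhere, and \emph{non-twisting} that it vanishes identically. Everything is smooth, and all results are local.

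The paper is organised as follows. Section \ref{sec:tractor} recalls the tractor connection of an Einstein metric. The optical matrix is determined in Section \ref{sec:optical}, and the reduction is carried out in Section \ref{sec:reduction}. Together they give:

\begin{thm}\label{thm:CR}
Let $(\mc{M},g)$ be a radiative Einstein manifold. In a suitable orthonormal frame of the screen bundle,
\begin{align*}
A=\begin{pmatrix} a & b\\ -b & a\end{pmatrix}\oplus 0 \, .
\end{align*}
The distribution spanned by $k$ and $\ker A$ is tangent to a totally geodesic foliation of codimension three. Its local leaf space $\ul{\mc{M}}$ has a CR structure, which is contact if and only if $\mc{K}$ is twisting. The metric is given by formula \eqref{eq:metric} in terms of radiative CR data on $\ul{\mc{M}}$ (Definition \ref{def:data}), and all such data yield Einstein metrics.
\end{thm}

Let $(B,g_B)$ denote a Riemannian space of constant curvature $\Lambda$, possibly a point. Let $\mc{L}_B$ be the space of functions $f$ on $B$ with $\nabla\dd f=-\Lambda f g_B$, which has dimension $\dim B+1$. The non-twisting case is treated in Section \ref{sec:nontwisting}:

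\begin{thm}\label{thm:nontwisting}
The non-twisting radiative Einstein metrics are, locally, precisely the metrics
\begin{multline}\label{eq:nontwisting}
g=g_B+2\,|r\,\dd z-P_{\bar z}\,\dd u|^2+2\,\dd u\,(r\,\dd_BP-P\,\dd r)\\
+\left(r^2\left(|\dd_BP|^2+\Lambda P^2\right)-2PP_{z\bar z}\right)\dd u^2 \, , \qquad rP\neq0 \, ,
\end{multline}
where $\dim B=n-4$, and $P(z,\bar z,u)$ is an $\mc{L}_B$-valued function of one of the following forms.
\begin{enumerate}
\item For type III, $P=Q\,s(u)$. Here $s$ is any curve in $\mc{L}_B$, and $Q(z,\bar z,u)$ is a positive function such that $Q^2(\log Q)_{z\bar z}$ is harmonic in $z$, without critical points, for each $u$.
\item For type N,
\begin{align*}
P=|G_z|^{-1}\left(s_0(u)+s_1(u)\,\mathrm{Re}\,G+s_2(u)\,\mathrm{Im}\,G+s_3(u)\,|G|^2\right) \, .
\end{align*}
Here the $s_i$ are any curves in $\mc{L}_B$, the function $G(z,u)$ is holomorphic in $z$ with $G_z\neq0$, and its Schwarzian derivative satisfies $\partial_u\{G,z\}\neq0$.
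\end{enumerate}
\end{thm}

By a \emph{warped extension} of an Einstein metric $g'$ with constant $\Lambda'$, we mean a metric
\begin{align}\label{eq:warp}
g&=g_B+f^2g' \, , & f&\in\mc{L}_B \, , & |\dd f|^2+\Lambda f^2&=\Lambda' \, .
\end{align}
It is Einstein, and it has the same Weyl type as $g'$ when the latter is of type III or N \cite{Brinkmann,OPP10}. In every dimension, the family \eqref{eq:nontwisting} contains metrics that are not warped extensions of lower-dimensional ones. Sections \ref{sec:twisting} and \ref{sec:example} show that twist changes this:

\begin{thm}\label{thm:twisting}
Let $(\mc{M},g)$ be a twisting radiative Einstein manifold of any dimension.
\begin{enumerate}
\item If $g$ is of type III, it is locally a warped extension of a four-dimensional Einstein metric.
\item If $g$ is of type N, then near each point of a dense open set, it is a warped extension of an Einstein metric of dimension four or five.
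\end{enumerate}
The five-dimensional metric \eqref{eq:example} is Einstein, twisting and of type N, and it is nowhere a warped extension of a four-dimensional metric.
\end{thm}

Thus no new twisting solutions of type III arise beyond dimension four, and none of type N beyond dimension five. We do not solve the twisting equations in dimensions four and five in general, and we do not treat the Kundt class, for which see \cite{CFHP,OPP13}. The longest computation is placed in Appendix \ref{app}.

\section{Einstein metrics and the tractor connection}\label{sec:tractor}
We write $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$ for $1$-forms, use juxtaposition for their symmetric product, and set $v^\flat=g(v,\cdot)$. The curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and the Weyl tensor is $W(X,Y,u,v)=g(W(X,Y)u,v)$.

Let $(\mc{M},g)$ be Einstein and put $\mc{T}=\R I\oplus T\mc{M}$. Extend $g$ to a symmetric bilinear form $\la\cdot,\cdot\ra$ on $\mc{T}$ by $I\perp T\mc{M}$ and $\la I,I\ra=\Lambda$. This form is degenerate when $\Lambda=0$. It is preserved by the connection
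\begin{align}\label{eq:D}
D_Xv&=\nabla_Xv-g(X,v)I \, , & D_XI&=\Lambda X \, ,
\end{align}
which is the reduction of the conformal tractor connection \cite{BEG} by the Einstein scale. Its curvature $\Omega$ annihilates $I$ and equals $W$ on $T\mc{M}$. Let $\X$ be the section of $\mc{T}^*$ with $\X(I)=1$ and kernel $T\mc{M}$. Then
\begin{align}\label{eq:X}
(D\X)(v)&=v^\flat \, , & (D\X)(I)&=0 \, , & \X\circ\Omega&=0 \, .
\end{align}
In particular, $g=\la D\X,D\X\ra$ for the inner product induced on the annihilator of $I$.

\begin{lem}\label{lem:warp}
The metric $g$ is locally a warped extension of an $n'$-dimensional Einstein metric if and only if, locally, $\mc{T}$ has a parallel subbundle $\mc{T}'$ of rank $n'+1$ that contains the image of $\Omega$ and meets $T\mc{M}$ in a Lorentzian distribution $\mc{H}$ of rank $n'$.
\end{lem}

\begin{proof}
For the metric \eqref{eq:warp}, take the span of $fI+\nabla f$ and the tangent spaces of the fibres. Conversely, write $\mc{T}'=\mc{H}\oplus\R(I+\nu)$ with $\nu\perp\mc{H}$. By \eqref{eq:D}, the components orthogonal to $\mc{H}$ satisfy $(\nabla_Xv)^\perp=-g(X,v)\nu$ for all $X$ and all sections $v$ of $\mc{H}$, and $(\nabla_X\nu)^\perp=0$ for $X\in\mc{H}$. So $\mc{H}^\perp$ is totally geodesic, and $\mc{H}$ is totally umbilic with parallel mean curvature. These conditions characterise local warped products with fibres tangent to $\mc{H}$ \cite{Hiepko,PR}. Since $W$ is annihilated by $\mc{H}^\perp$, the curvature formulae for a warped product give the conditions in \eqref{eq:warp}.
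\end{proof}

\section{Optical geometries of types III and N}\label{sec:optical}
\subsection{Basic definitions and facts}
Let $K$ be a null line distribution. Choose a frame $\{k,\ell,e_i\}$ in which $k$ spans $K$, the vector $\ell$ is null with $g(k,\ell)=1$, and the $e_i$ are an orthonormal frame of the screen $H=\{k,\ell\}^\perp$. Put $\kappa=k^\flat$. Suppose that $W\neq0$, and that every component of $W$ in which $k$ occurs at least as often as $\ell$ vanishes. The remaining components are
\begin{align*}
\Psi(x;y,z)&=W(\ell,x,y,z) \, , & \psi(x)&=W(\ell,x,\ell,k) \, , & \Phi(x,y)&=W(\ell,x,\ell,y) \, ,
\end{align*}
for $x,y,z\in H$. The Weyl tensor is of \emph{type III} if $\Psi\neq0$, and of \emph{type N} otherwise \cite{CMPP}. The tensor $\Phi$ is symmetric and tracefree, and
\begin{align}\label{eq:sym}
\Psi(x;y,z)+\Psi(y;z,x)+\Psi(z;x,y)&=0 \, , & \psi(y)&=\textstyle\sum_i\Psi(e_i;y,e_i) \, .
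\end{align}

We use two results of \cite{PPCM}; see \cite{OPP13} for the inclusion of $\Lambda$. For an Einstein metric of type III or N, the integral curves of $K$ are geodesics. For type N, the optical matrix has the form stated in Theorem \ref{thm:CR}.

\subsection{The Bianchi identities}
Take the frame to be parallel along $k$. A dot denotes differentiation with respect to the affine parameter $r$. On $H$, define the forms
\begin{align*}
A_x&=\la A\,\cdot,x\ra \, , & \Psi_x&=\Psi(x;\cdot,\cdot) \, , & \chi_{yz}&=\Psi(\cdot\,;y,z) \, , & \tau(y,z)&=\la Ay,z\ra-\la Az,y\ra \, .
\end{align*}
Thus $\tau$ is the restriction of $\dd\kappa$. The curvature $2$-forms are $W(\cdot,\cdot,k,x)=0$ and
\begin{gather*}
W(\cdot,\cdot,y,z)=\kappa\wedge\chi_{yz} \, , \qquad W(\cdot,\cdot,\ell,k)=\kappa\wedge\psi \, ,\\
W(\cdot,\cdot,\ell,x)=\Psi_x+\kappa\wedge\left(\psi(x)\ell^\flat+\Phi(x,\cdot)\right) \, .
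\end{gather*}
The Bianchi identities for the first two displayed forms, restricted to $H$, read
\begin{align}
A_y\wedge\Psi_z-A_z\wedge\Psi_y+\tau\wedge\chi_{yz}&=0 \, , \label{eq:B1}\\
\textstyle\sum_iA_{e_i}\wedge\Psi_{e_i}&=\tau\wedge\psi \, . \label{eq:B2}
\end{align}
Evaluating the same two identities on $(k,\ell,x)$, and the identity for the third form on $(k,y,z)$, we find
\begin{align}
\dot\Psi(x;y,z)+\Psi(Ax;y,z)&=\psi(z)\la Ax,y\ra-\psi(y)\la Ax,z\ra \, , \label{eq:E1}\\
\dot\psi(x)+2\psi(Ax)&=0 \, , \label{eq:E2}\\
\dot\Psi(x;y,z)+\Psi(x;Ay,z)+\Psi(x;y,Az)&=-\psi(x)\tau(y,z) \, . \label{eq:E3}
\end{align}
Finally, the Sachs equation is $\dot A=-A^2$.

\subsection{The optical matrix}
We first solve the equations satisfied by the leading terms of $A$ and $\Psi$ as $r\to\infty$. Throughout, we write $S=\mathrm{im}\,A$ and $N=\ker A$. The letters $u,v$ denote vectors in $S$, and $\nu$ a vector in $N$.

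\begin{lem}\label{lem:algebra}
Let $A\neq0$ and $\Psi\neq0$ be constant tensors satisfying \eqref{eq:sym}, \eqref{eq:B1} and \eqref{eq:E1}--\eqref{eq:E3}, with $\dot\Psi$ and $\dot\psi$ replaced by $-j\Psi$ and $-j\psi$.
\begin{enumerate}
\item The case $A^2=0$, $j=0$ is impossible.
\item If $A^2=A$, then $j\in\{1,2\}$ and $A$ is an orthogonal projection of rank two.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H$ is Euclidean, a non-zero tensor of the form $\Psi=\alpha\otimes(\alpha\wedge\beta)$ has non-zero trace $\psi$. We use this twice.

1. Setting $z=Ay$ in \eqref{eq:E3} gives $\psi=0$, and then \eqref{eq:E1} gives $\Psi_u=0$. Fix $u\neq0$, so that $A_u\neq0$ and $\tau(u,\cdot)=-A_u$. By \eqref{eq:sym}, the tensor $T(x,y)=\Psi(x;u,y)$ is symmetric and tracefree. Equation \eqref{eq:B1} for the pair $(u,y)$ reads
\begin{align*}
A_u\wedge\Psi_y+\tau\wedge T(y,\cdot)=0 \, .
\end{align*}
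Inserting $u$ gives $2A_u\wedge T(y,\cdot)=0$. So $T$ is a tracefree multiple of $A_u\otimes A_u$, whence $T=0$ and $A_u\wedge\Psi_y=0$. Inserting $u$ in \eqref{eq:B1} for a general pair now gives $A_u\wedge\chi_{yz}=0$. Hence $\Psi=A_u\otimes(A_u\wedge\beta)$, which contradicts $\psi=0$.

2. Here $H=S\oplus N$. Let $d$ be the rank of $A$. Comparing \eqref{eq:E1} and \eqref{eq:E3} at $(u;u,\nu)$ gives $\psi(\nu)=0$, that is, $\psi\circ A=\psi$.

Suppose $\psi\neq0$. Then $j=2$ by \eqref{eq:E2}, and \eqref{eq:E1} gives
\begin{align*}
\Psi(x;y,z)=\psi(y)\la Ax,z\ra-\psi(z)\la Ax,y\ra \, .
\end{align*}
Taking the trace, we obtain $A\psi^\sharp=(d-1)\psi^\sharp$. Applying $\psi$ shows that $d=2$ and $\psi^\sharp\in S$. Equation \eqref{eq:E3} at $(x;\psi^\sharp,\nu)$ becomes $|\psi|^2\la Ax,\nu\ra=0$, so $S\perp N$.

Suppose $\psi=0$. Then $j\in\{0,1\}$ by \eqref{eq:E1}. If $j=0$, equations \eqref{eq:E1} and \eqref{eq:E3} say that $\Psi$ vanishes as soon as one argument lies in $S$. Then \eqref{eq:B1} gives $A_u\wedge\Psi_y=0$, and inserting $u$ gives $\Psi=0$. So $j=1$, and the only components of $\Psi$ are
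\begin{align}\label{eq:Xi}
\Xi_\nu(u,v)=\Psi(u;v,\nu) \, ,
\end{align}
which are symmetric in $u,v$ by \eqref{eq:sym}. For orthonormal $u,v$, equation \eqref{eq:B1} for the pair $(u,v)$, evaluated on $(u,v,\nu)$, gives $\Xi_\nu(u,u)+\Xi_\nu(v,v)=0$. Hence $d\leq2$, and $d=1$ is excluded by our first observation. So $d=2$ and $\Xi_\nu$ is tracefree. Equation \eqref{eq:B1} for the pair $(\nu,v)$, evaluated on $(u,u',\nu)$, gives
\begin{align*}
2\la u,\nu\ra\,\Xi_\nu(u',v)-2\la u',\nu\ra\,\Xi_\nu(u,v)=0 \, .
\end{align*}
If $\Xi_\nu\neq0$, it is non-degenerate, and so $\nu\perp S$. Such vectors $\nu$ span $N$.
\end{proof}

\begin{prop}\label{prop:optical}
On a radiative Einstein manifold, $H=S\oplus N$ orthogonally, $S$ has rank two, and the tracefree symmetric part of $A|_S$ vanishes. Moreover, $\psi(\nu)=0$, and the only components of $\Psi$ are the tensors $\Xi_\nu$ of \eqref{eq:Xi}, which are symmetric and tracefree, and
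\begin{align}\label{eq:PsiS}
\Psi(u;v,v')=\psi(v)\la u,v'\ra-\psi(v')\la u,v\ra \, .
\end{align}
\end{prop}

\begin{proof}
We may assume that the type is III. Along a geodesic, put $J=1+rA(0)$. The Sachs equation, \eqref{eq:E2} and \eqref{eq:E3} integrate to $A(r)=A(0)J^{-1}$, $\psi(r)=\psi(0)\circ J^{-2}$ and
\begin{align*}
\Psi(r)(x;Jy,Jz)=\Psi(0)(x;y,z)-r\,\psi(0)(J^{-1}x)\,\tau(0)(y,z) \, .
\end{align*}
So $A$ and $\Psi$ are rational in $r$, and all our equations hold as identities of rational functions. Let $r^i\hat A$ and $r^{-j}\hat\Psi$ be the leading terms at infinity. The Sachs equation leaves two cases. If $i\geq0$, then $\hat A^2=0$, and the dotted terms do not contribute to the leading order of \eqref{eq:E1}--\eqref{eq:E3}. This is excluded by Lemma \ref{lem:algebra}. Otherwise $i=-1$ and $\hat A^2=\hat A$. Then $\hat A$ is an orthogonal projection of rank two, and $\Psi(r)\to0$. Since $rA(r)=1-J^{-1}$, we have $A(0)\hat A=\hat AA(0)=A(0)$, so $\hat A$ has the same image and kernel as $A(0)$. This gives the splitting.

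By \eqref{eq:E1} and \eqref{eq:E2}, $\Psi_\nu$ and $\psi(\nu)$ are independent of $r$, and therefore vanish. The description of $\Psi$ now follows from \eqref{eq:sym}.

If $\psi\neq0$, substituting \eqref{eq:PsiS} in the difference of \eqref{eq:E1} and \eqref{eq:E3} gives $A+A^T=\mathrm{tr}\,A$ on $S$. Otherwise some $\Xi_\nu$ is non-zero. Evaluate \eqref{eq:B1} and \eqref{eq:B2} on $\nu$ and an orthonormal basis of $S$. They say that the tracefree symmetric part of $A|_S$ is orthogonal to $\Xi_\nu$ and commutes with it. Hence it vanishes.
\end{proof}

\section{Reduction to CR data}\label{sec:reduction}
\subsection{Structure equations}
Let $m$ be a complex null vector in the complexification of $S$ with $g(m,\bar m)=1$. Let $V=\R I\oplus N$ be the orthogonal complement of $k,\ell,m,\bar m$ in $\mc{T}$. We write
\begin{equation}\label{eq:frame}
\begin{aligned}
Dk&=\epsilon\,k+\mu\,\bar m+\bar\mu\,m+\rho \, ,\\
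Dm&=\pi\,k+\ii\varphi\,m-\mu\,\ell+\sigma \, ,\\
D\ell&=-\epsilon\,\ell-\pi\,\bar m-\bar\pi\,m+\eta \, ,\\
Dv&=\nabla^Vv-\la\rho,v\ra\ell-\la\sigma,v\ra\bar m-\la\bar\sigma,v\ra m-\la\eta,v\ra k \, , \qquad v\in\Gamma(V) \, .
\end{aligned}
\end{equation}
The $1$-forms $\rho,\sigma,\eta$ take values in $V$ or its complexification, and $\epsilon,\varphi,\rho,\eta$ are real. By Proposition \ref{prop:optical}, the curvature has no component from $V$ to $V$, and
\begin{align*}
\Omega k&=\ms{E}\,k \, , & \Omega m&=\ms{P}\,k+\ii\ms{F}\,m+\ms{S} \, , & \Omega\ell&=-\ms{E}\,\ell-\ms{P}\,\bar m-\bar{\ms{P}}\,m+\ms{H} \, ,
\end{align*}
where $\ms{S}$ and $\ms{H}$ are $V$-valued. Put $\omega=\epsilon+\ii\varphi$ and $\ms{O}=\ms{E}+\ii\ms{F}$. The structure equations are
\begin{subequations}\label{eq:S}
\begin{align}
\dd\mu&=\omega\wedge\mu-\la\rho\wedge\sigma\ra \, , \label{eq:S1}\\
\dd^V\rho&=\epsilon\wedge\rho+\mu\wedge\bar\sigma+\bar\mu\wedge\sigma \, , \label{eq:S2}\\
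\dd\omega&=2\mu\wedge\bar\pi-\la\rho\wedge\eta\ra-\la\sigma\wedge\bar\sigma\ra+\ms{O} \, , \label{eq:S3}\\
\dd^V\sigma&=\ii\varphi\wedge\sigma+\pi\wedge\rho-\mu\wedge\eta+\ms{S} \, , \label{eq:S4}\\
\dd^V\eta&=-\epsilon\wedge\eta-\pi\wedge\bar\sigma-\bar\pi\wedge\sigma+\ms{H} \, , \label{eq:S5}\\
\dd\pi&=-\bar\omega\wedge\pi-\la\sigma\wedge\eta\ra+\ms{P} \, , \label{eq:S6}\\
R^Vv&=-\la\rho,v\ra\wedge\eta-\la\eta,v\ra\wedge\rho-\la\sigma,v\ra\wedge\bar\sigma-\la\bar\sigma,v\ra\wedge\sigma \, . \label{eq:S7}
\end{align}
\end{subequations}
The $V$-component of the Bianchi identity $D(\Omega m)=\Omega\wedge Dm$ is
\begin{align}\label{eq:BS}
\dd^V\ms{S}-\ii\varphi\wedge\ms{S}+\ms{P}\wedge\rho+\ii\ms{F}\wedge\sigma+\mu\wedge\ms{H}=0 \, .
\end{align}
Proposition \ref{prop:optical} also tells us that $\mu$ is a non-zero multiple of $m^\flat$ modulo $\kappa$, and that
\begin{align}\label{eq:shape}
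\rho&\propto\kappa \, , & \ms{O}&=-2\psi(\bar m)\,\kappa\wedge m^\flat \, , & \ms{S}&\propto\kappa\wedge\bar\mu \, , & \ms{P}\wedge\kappa\wedge\bar\mu&=0 \, .
\end{align}
Here $\rho\neq0$, since $\X(\rho)=-\kappa$. Finally, $\ms{H}$ is $N$-valued, with $\la\ms{H},\nu\ra=\kappa\wedge\Phi(\nu,\cdot)$.

\subsection{Computations}
The procedure below is analogous to the Gauss parametrisation of hypersurfaces with relative nullity \cite{DG}. The difference is that for type III, the Weyl tensor is not annihilated by the vectors tangent to the leaves.

\step{1}{The foliation.}
Let $F=K\oplus N$, the common kernel of $\kappa,\mu,\bar\mu$. Modulo $\kappa$, the form $\dd\kappa$ is a multiple of $\mu\wedge\bar\mu$, and $\dd\mu$ is divisible by $\mu$. So $F$ is integrable. The line spanned by $\kappa$ and the plane spanned by $\kappa,\mu$ descend to a CR structure on the leaf space $\ul{\mc{M}}$, which is contact precisely where $\tau\neq0$. Restricting \eqref{eq:S2} to $K^\perp$ and inserting a vector in $F$ shows that $\sigma$ vanishes on $F$. Hence $K$ and the plane spanned by $k,m$ are parallel along the leaves, and the leaves are totally geodesic.

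\step{2}{$\Phi$ vanishes on $N\times N$.}
Wedge \eqref{eq:BS} with $\bar\mu$. By \eqref{eq:S1}, \eqref{eq:shape} and Step 1, only the last term survives. Hence $\ms{H}$ is a combination of $\kappa\wedge\mu$ and $\kappa\wedge\bar\mu$, which is the claim. Since $\Phi$ is tracefree, it follows that
\begin{align}\label{eq:trace}
\ms{P}(\ell,\bar m)=-\Phi(m,\bar m)=0 \, .
\end{align}
Now $\Omega$ vanishes on $F\times F$. For $X\in F$, the forms $\Omega(X,\cdot)$ and $\kappa\wedge\Omega$ take values in the span of the endomorphisms $k\wedge m$ and $k\wedge\bar m$.

\step{3}{Descent to the leaf space.}
Identify $\ul{\mc{M}}$ with a transversal, and extend the frame of $\mc{T}$ from it by $D$-parallel transport along the leaves. The new $k$ and $m$ are tangent vectors spanning the same line and plane as before. In the new frame, $\ms{O}$ is therefore still a multiple of $\kappa\wedge\mu$, $\ms{S}$ is a multiple of $\kappa\wedge\bar\mu$, and $\ms{H}$ is a combination of the two.

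The connection forms now vanish on $F$, so their Lie derivatives along $X\in F$ are the components of $\Omega(X,\cdot)$. By Step 2, all of them except $\pi$ descend to $\ul{\mc{M}}$. Write $\pi=\ul{\pi}+\fp$, where $\ul{\pi}$ is pulled back from the transversal. Let $\ul{D}$ be the connection on $\ul{\mc{M}}$ obtained by replacing $\pi$ with $\ul{\pi}$, and underline its curvature components. Write $\rho=\theta\,\xi$, with $\theta$ a real $1$-form and $\xi$ a section of $V$ over $\ul{\mc{M}}$.

Put $r=\X(\ell)$ and $y=\X|_V$. By \eqref{eq:frame}, the components of $D\X$ are
\begin{equation}\label{eq:DX}
\begin{aligned}
k^\flat&=-y(\rho) \, , & m^\flat&=r\mu-y(\sigma) \, ,\\
(D\X)(\ell)&=\dd r+r\epsilon-y(\eta) \, , \qquad & (D\X)|_V&=\nabla^Vy+r\la\rho,\cdot\ra \, .
\end{aligned}
\end{equation}
Where $r=0$, the vector $\ell$ is tangent to $\mc{M}$, and the frame is of the original kind. On each leaf, $y$ maps $\{r=0\}$ to a hypersurface of $V^*$ tangent to the annihilator of $I$. As $y(I)=1$, this hypersurface is transverse to the radial direction. Thus
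\begin{equation}\label{eq:poly}
\mbox{a homogeneous polynomial in $y$ that vanishes on $\{r=0\}$ in a leaf is zero.}
\end{equation}
Since $m^\flat$ has no $\bar\mu$-component, a first consequence is that
\begin{align}\label{eq:sigma}
\rho&=\theta\,\xi \, , & \sigma&=\mu\,\alpha+\theta\,\beta \, ,
\end{align}
for complex sections $\alpha,\beta$ of $V$ over $\ul{\mc{M}}$.

\step{4}{$\ms{S}=0$.}
Write $\ul{\ms{S}}=\theta\wedge\bar\mu\;\Xi$ and $-\ul{\ms{E}}\,\ell+\ul{\ms{H}}=\mathbf{a}+\bar{\mathbf{a}}$, where $\mathbf{a}$ is a multiple of $\theta\wedge\bar\mu$. By \eqref{eq:S},
\begin{align*}
\ms{O}&=\ul{\ms{O}}-2\mu\wedge\bar\fp \, , & \ms{S}&=\ul{\ms{S}}-\fp\wedge\rho \, ,\\
\ms{H}&=\ul{\ms{H}}+\fp\wedge\bar\sigma+\bar\fp\wedge\sigma \, , & \ms{P}&=\ul{\ms{P}}+\dd\fp+\bar\omega\wedge\fp \, .
\end{align*}
The first equation shows that $\fp$ is a combination of $\theta$ and $\bar\mu$. The conditions $\X(\Omega m)=0$ and $\X(\Omega\ell)=0$ then become
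\begin{align}\label{eq:p}
\fp&\equiv-\frac{y(\Xi)}{y(\xi)}\,\bar\mu \mod\theta \, , & \fp\wedge\bar m^\flat&=\X(\mathbf{a}) \, .
\end{align}
Differentiate the second equation, and restrict it to the span of $\ell,m,\bar m$ at a point where $r=0$. The forms $(D\X)(\ell)$ and $(D\X)|_V$ vanish on this span, so that there
\begin{align*}
\dd\bar m^\flat&=\bar\pi\wedge k^\flat-\ii\varphi\wedge\bar m^\flat \, , & \dd(\X(\mathbf{a}))&=\X(\ul{D}\mathbf{a}) \, .
\end{align*}
Substituting in the formula for $\ms{P}$, we obtain, on the same span,
\begin{align}\label{eq:key}
\ms{P}\wedge\bar m^\flat=\X\left(\ul{D}\mathbf{a}+\epsilon\wedge\mathbf{a}-\ul{\ms{P}}\wedge\bar\sigma+\bar{\ul{\pi}}\wedge\ul{\ms{S}}\right)+\frac{|y(\Xi)|^2}{y(\xi)}\,\theta\wedge\mu\wedge\bar\mu \, .
\end{align}
The left-hand side vanishes by \eqref{eq:trace}. The first term on the right is linear in $y$, with coefficients on $\ul{\mc{M}}$. By \eqref{eq:poly}, the quadratic form $|y(\Xi)|^2$ on $V^*$ is therefore divisible by $y(\xi)$, and so $\Xi$ is a multiple of $\xi$. On the transversal, $y(\Xi)=0$ while $y(\xi)\neq0$. Hence $\Xi=0$. It follows that $\fp$ is a multiple of $\theta$ and that $\ms{S}=0$.

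\step{5}{The curvature on the leaf space.}
Adding a multiple of $\theta$ to $\ul{\pi}$, we arrange that $\ul{\ms{O}}=0$. Formulae \eqref{eq:p} and \eqref{eq:key} remain valid. The exterior derivative of \eqref{eq:S3} for $\ul{D}$ gives $\bar\mu\wedge\ul{\ms{P}}=0$. Together with \eqref{eq:BS} for $\ul{D}$, this yields
\begin{align}\label{eq:curv}
\ul{\ms{O}}&=0 \, , & \ul{\ms{S}}&=0 \, , & \ul{\ms{P}}&=(\Psi_3\,\mu+\Psi_4\,\theta)\wedge\bar\mu \, , & \ul{\ms{H}}&=\rho\wedge(\Psi_3\,\bar\mu+\bar\Psi_3\,\mu) \, ,
\end{align}
for functions $\Psi_3,\Psi_4$ on $\ul{\mc{M}}$. Thus $\mathbf{a}=\Psi_3\,\rho\wedge\bar\mu$. By \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:poly}, the vanishing of \eqref{eq:key} is equivalent to
\begin{align}\label{eq:last}
\left(\dd\Psi_3+\Psi_3(2\epsilon+\bar\omega)\right)\wedge\rho\wedge\bar\mu=2\Psi_3\,\theta\wedge\mu\wedge\bar\mu\;\bar\beta \, .
\end{align}
Finally, \eqref{eq:p} gives
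\begin{align}\label{eq:pfinal}
\fp=\frac{y(\xi)\Psi_3}{r-y(\bar\alpha)}\,\theta \, .
\end{align}
Since $\ms{O}=-2\mu\wedge\bar\fp$, the Weyl tensor is of type III precisely when $\Psi_3\neq0$. For type N, we have $\Psi_3=0$, $D=\ul{D}$ and $\Psi_4\neq0$.

\subsection{Conclusions}
\begin{defn}\label{def:data}
\emph{Radiative CR data} on a three-manifold $\ul{\mc{M}}$ consist of
\begin{itemize}
\item a vector bundle $V$ of rank $n-3$, with a symmetric bilinear form of signature $(\mathrm{sgn}\,\Lambda,+,\ldots,+)$ and a compatible connection $\nabla^V$, and, if $\Lambda=0$, a parallel section $I$ spanning the kernel of the form;
\item $1$-forms $\epsilon,\varphi,\mu,\ul{\pi},\rho,\sigma,\eta$ satisfying \eqref{eq:sigma} with $\xi\neq0$ and $\theta\wedge\mu\wedge\bar\mu\neq0$, the structure equations \eqref{eq:S} with curvature \eqref{eq:curv}, and equation \eqref{eq:last}.
\end{itemize}
\end{defn}

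The data may be changed by rescaling $k$, by rotating $m$, and by the null rotations
\begin{align}\label{eq:gauge}
\ell&\mapsto\ell+v-\tfrac12\la v,v\ra k \, , & m&\mapsto m+ak \, ,
\end{align}
where $v\in\Gamma(V)$ and $a$ is a complex function. The first adds $v$ to $\alpha$. The second fixes $\alpha$ and adds $-2\bar a\mu$ to $\omega$.

Let $\mc{Y}\subset V^*$ be the bundle of space forms defined by $\la y,y\ra=1/\Lambda$ if $\Lambda\neq0$, and by $y(I)=1$ if $\Lambda=0$.

\begin{prop}\label{prop:data}
Every radiative Einstein metric is locally of the form
\begin{align}\label{eq:metric}
g=-2\,y(\rho)\left(\dd r+r\epsilon-y(\eta)\right)+2\,|r\mu-y(\sigma)|^2+\left|\nabla^Vy+r\la\rho,\cdot\ra\right|^2 \, ,
\end{align}
where $(r,y)\in\R\times\mc{Y}$, for some radiative CR data. Conversely, for any such data, \eqref{eq:metric} is a Lorentzian Einstein metric wherever $y(\xi)\neq0$ and $r\neq y(\alpha)$. It is radiative of type III if $\Psi_3$ vanishes nowhere, and radiative of type N if $\Psi_3=0$ and $\Psi_4$ vanishes nowhere.
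\end{prop}

\begin{proof}
The first statement follows from Steps 1 to 5 and \eqref{eq:DX}.

For the converse, pull back the connection \eqref{eq:frame} to $\R\times\mc{Y}$, and define $D$ by adding \eqref{eq:pfinal} to $\ul{\pi}$. Define $\X$ by $\X(k)=\X(m)=0$, $\X(\ell)=r$ and $\X|_V=y$. By \eqref{eq:DX}, $D\X$ identifies the tangent bundle isometrically with $\ker\X$ on the stated domain. By \eqref{eq:p}, $\X\circ\Omega=0$, which says that the induced connection is torsion-free. So $D$ has the form \eqref{eq:D}, and $\Omega$ is the Riemann tensor minus the tensor of constant curvature $\Lambda$.

At a given point, we can arrange $r=0$ using \eqref{eq:gauge}. By the form of $\Omega$, its Ricci contraction can only have components on $(\ell,x)$, with $x\in H$, and on $(\ell,\ell)$. The former vanish because $\ms{S}=0$ and $\ms{O}\propto\theta\wedge\mu$. The latter vanishes by \eqref{eq:key} and \eqref{eq:last}. Hence $g$ is Einstein and $W=\Omega$. The optical matrix is non-zero since $\mu\wedge\theta\neq0$.
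\end{proof}

Propositions \ref{prop:optical} and \ref{prop:data}, with Step 1, prove Theorem \ref{thm:CR}.

From now on, we work on $\ul{\mc{M}}$ and write $\pi$ for $\ul{\pi}$. Modulo $\theta$, equation \eqref{eq:S2} reads $\dd\theta\,\xi\equiv\mu\wedge\bar\mu\,(\bar\alpha-\alpha)$. We use \eqref{eq:gauge} to set $\mathrm{Re}\,\alpha=0$. Then $\alpha$ is an imaginary multiple of $\xi$, and it vanishes precisely where the twist does.

\section{Non-twisting congruences}\label{sec:nontwisting}
\begin{proof}[Proof of Theorem \ref{thm:nontwisting}]
Here $\alpha=0$, and we may take $\theta=\dd u$. Since $\mu\wedge\dd\mu=0$, the form $\mu$ defines a conformal structure on the local quotient of $\ul{\mc{M}}$ by its real kernel. After rescaling $k$ and rotating $m$, we therefore have $\mu=\dd z$. Then $\omega$ is a multiple of $\mu$ by \eqref{eq:S1}, and we remove it by \eqref{eq:gauge}.

Equation \eqref{eq:S4} shows that $\eta$ is a multiple of $\dd u$. So $V$ is flat by \eqref{eq:S7}, and we trivialise it. Equations \eqref{eq:S2}--\eqref{eq:S4} become
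\begin{align*}
\beta&=\xi_{\bar z} \, , & \pi&=w\,\dd\bar z \, , & \eta&=-\xi_{z\bar z}\,\dd u \, , & \xi_{\bar z\bar z}&=w\,\xi \, ,
\end{align*}
for some function $w$. Equations \eqref{eq:S5} and \eqref{eq:S6} then hold with $\Psi_3=w_z$ and $\Psi_4=w_u$, and \eqref{eq:last} becomes
\begin{align}\label{eq:RT}
w_{zz}\,\xi+2w_z\,\xi_z=0 \, .
\end{align}
Let $B$ be the fibre of $\mc{Y}$, so that $V=\mc{L}_B$, and put $P=y(\xi)$. Then $\la\xi,\xi\ra=|\dd_BP|^2+\Lambda P^2$, and \eqref{eq:metric} is \eqref{eq:nontwisting}.

If $w_z\neq0$, equation \eqref{eq:RT} shows that the direction of $\xi$ depends on $u$ only. Thus $\xi=Q\,s(u)$ and $w=Q_{\bar z\bar z}/Q$. Since $Q^2w_z=\partial_{\bar z}\left(Q^2(\log Q)_{z\bar z}\right)$, equation \eqref{eq:RT} and $w_z\neq0$ are the stated conditions on $Q$.

If $w_z=0$, then $\bar w$ is holomorphic in $z$, and we can write $\bar w=-\frac12\{G,z\}$. The functions $G_z^{-1/2}$ and $G\,G_z^{-1/2}$ are a basis of holomorphic solutions of $\phi_{zz}=\bar w\phi$. The real solutions of $\xi_{\bar z\bar z}=w\xi$ are the $V$-valued Hermitian forms in these two functions, with coefficients depending on $u$. This is the stated form of $P$.
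\end{proof}

\begin{rem}
For $n=4$, these are the Robinson--Trautman metrics of types III and N \cite{RT}, and for $n=5$ they belong to the class studied in \cite{RGT}. A parallel subbundle of $\mc{T}$ that contains the image of $\Omega$ contains $k$, hence $m$, $\ell$ and the span of all the values of $\xi$. So if the values of $P$ on every open set span $\mc{L}_B$, Lemma \ref{lem:warp} shows that \eqref{eq:nontwisting} is nowhere a warped extension of a lower-dimensional metric.
\end{rem}

\section{Twisting congruences}\label{sec:twisting}
\subsection{Normalisation}
We scale $\theta$ so that $\alpha=\ii\xi$, and set
\begin{align*}
q&=\la\xi,\xi\ra \, , & h&=\la\xi,\beta\ra \, , & b&=\la\beta,\beta\ra \, , & \tilde\omega&=\omega-\ii q\theta \, ,
\end{align*}
where $\la\cdot,\cdot\ra$ is extended complex bilinearly. Using \eqref{eq:S1} and the second transformation in \eqref{eq:gauge}, we arrange that
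\begin{align*}
\dd\mu&=\tilde\omega\wedge\mu \, , & \dd\theta&=2\epsilon\wedge\theta-2\ii\,\mu\wedge\bar\mu \, .
\end{align*}
For a function or a section $f$ of $V$, of \emph{weight} $(s,t)$, we define derivatives by
\begin{align*}
\nabla^Vf+(s\,\tilde\omega+t\,\bar{\tilde\omega})f=f_1\,\mu+f_{\bar1}\,\bar\mu+f_0\,\theta \, .
\end{align*}
The subscripts $1$, $\bar1$, $0$ raise the weight by $(1,0)$, $(0,1)$, $(1,1)$ respectively, and $f_{\bar11}$ means $(f_{\bar1})_1$. We give $\xi$ the weight $(\frac12,\frac12)$ and put $\gamma=\xi_0$. We define $c,w,p$, of weights $(1,1)$, $(0,2)$, $(1,2)$, by
\begin{align*}
\pi=(2c-\tfrac12q)\,\mu+w\,\bar\mu+(\tfrac12p-3\ii h)\,\theta \, .
\end{align*}
Equations \eqref{eq:S2} and \eqref{eq:S4} give
\begin{align}\label{eq:T1}
\xi_{\bar1}&=\beta \, , & \beta_{\bar1}&=w\,\xi \, , & \eta&=3\ii(\bar\mu\,\beta-\mu\,\bar\beta)+\theta\,\zeta \, ,
\end{align}
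where $\zeta=\ii\gamma-\beta_1+(2c+\frac12q)\xi$ is real. Then \eqref{eq:S3} reads $\dd\tilde\omega=4(\bar c-q)\mu\wedge\bar\mu-\bar p\,\theta\wedge\mu$, and $\dd^2\theta=0$ shows that $c$ is real. The $\mu\wedge\bar\mu$-component of \eqref{eq:S5} now gives
\begin{align}\label{eq:T2}
\zeta&=(c+\tfrac12q)\,\xi \, , & \beta_1&=\ii\gamma+c\,\xi \, .
\end{align}
With \eqref{eq:S7}, we obtain the commutation relations
\begin{subequations}
\begin{align}
f_{\bar11}-f_{1\bar1}&=2\ii f_0+4(s-t)(c-q)f \, , \label{eq:C1}\\
f_{\bar10}-f_{0\bar1}&=-t\,p\,f+4\ii\left(\la\beta,f\ra\xi-\la\xi,f\ra\beta\right) \, , \label{eq:C2}
\end{align}
\end{subequations}
where the last bracket is present only for sections of $V$.

\subsection{Integrability condition}
Suppose that the type is N. Equation \eqref{eq:S6} and the rest of \eqref{eq:S5} read
\begin{align}
c_{\bar1}&=\tfrac12w_1-\tfrac\ii2p-4h \, , \label{eq:T3}\\
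\Psi_4&=w_0-\tfrac12p_{\bar1}+2\ii qw+6\ii b \, , \label{eq:T4}\\
\ii\beta_0&=c\,\beta+\tfrac13w\,\bar\beta+\tfrac16w_1\,\xi \, . \label{eq:T5}
\end{align}
Applying \eqref{eq:C2} to $\xi$ and to $\beta$, we find
\begin{gather}
\gamma_{\bar1}=\beta_0+4\ii q\,\beta+(\tfrac12p-4\ii h)\,\xi \, , \label{eq:T6}\\
\tfrac43w\,\gamma+\tfrac\ii3w_{\bar1}\,\bar\beta+\left(\tfrac{2\ii}3w_1+2p\right)\beta+\left(w_0+\tfrac\ii6w_{1\bar1}+\tfrac{4\ii}3cw-4\ii b\right)\xi=0 \, . \label{eq:T7}
\end{gather}
The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{prop:rank}
If $\Psi_3=0$ and $\xi,\beta,\bar\beta$ are linearly independent on an open set, then $\Psi_4=0$ there.
\end{prop}

\begin{proof}[Proof of parts 1 and 2 of Theorem \ref{thm:twisting}]
Let $V'$ be the span of $\xi$, $\mathrm{Re}\,\beta$ and $\mathrm{Im}\,\beta$. For type III, it has rank one by \eqref{eq:last}. For type N, it has rank one or two by Proposition \ref{prop:rank}, and its rank is locally constant on a dense open set.

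In all cases, the complexification of $V'$ is spanned by $\xi,\beta$, and also by $\xi,\bar\beta$. By \eqref{eq:T1}, it is closed under $f\mapsto f_{\bar1}$ and $f\mapsto f_1$, and so it is parallel by \eqref{eq:C1}. By \eqref{eq:T1} and \eqref{eq:T2}, the forms $\rho,\sigma,\eta$ take values in $V'$, and hence so does $\ms{H}$. The span $\mc{T}'$ of $k,\ell,m,\bar m$ and $V'$ is therefore $D$-parallel and contains the image of $\Omega$. Since $y(\xi)\neq0$, it meets $T\mc{M}=\ker\X$ in a hyperplane. This hyperplane contains $k$ and $y(\xi)\ell-r\xi$, so it is Lorentzian. Lemma \ref{lem:warp} applies with $n'=3+\mathrm{rank}\,V'$.
\end{proof}

\section{A special case in dimension five}\label{sec:example}
We now complete the proof of Theorem \ref{thm:twisting}. For $|z|<1$ and $\phi\in\R$, put
\begin{align*}
\mu&=\tfrac12(\vartheta^1+\ii\vartheta^2)=\frac{\mathrm{e}^{\ii\phi}\,\dd z}{2(1-|z|^2)} \, , &
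\theta&=\frac14\left(\dd\phi+\ii\,\frac{\bar z\,\dd z-z\,\dd\bar z}{1-|z|^2}\right) \, ,
\end{align*}
with $\vartheta^1,\vartheta^2$ real. Then $\dd\mu=4\ii\,\theta\wedge\mu$ and $\dd\theta=-2\ii\,\mu\wedge\bar\mu$, so this is the standard CR structure of $\mathrm{SL}(2,\R)$. Let $V$ have a real orthogonal frame $\xi,\beta$ with $\la\xi,\xi\ra=1$ and $\la\beta,\beta\ra=-3$, and set
\begin{align*}
\nabla^V\xi&=\vartheta^1\beta \, , & \nabla^V\beta&=3\vartheta^1\xi \, , & \omega&=5\ii\,\theta \, , & \pi&=\tfrac{11}2\mu+3\bar\mu \, ,\\
\rho&=\theta\,\xi \, , & \sigma&=\ii\mu\,\xi+\theta\,\beta \, , & \eta&=3\vartheta^2\beta+\tfrac72\theta\,\xi \, .
\end{align*}
Equations \eqref{eq:S1} and \eqref{eq:S2} are immediate. With $\ms{O}=\ms{S}=\ms{H}=0$, the two sides of \eqref{eq:S3}, \eqref{eq:S4}, \eqref{eq:S5}, and \eqref{eq:S7} for $v=\xi$, agree. Their respective values are
\begin{gather*}
10\,\mu\wedge\bar\mu \, , \qquad (7\mu+3\bar\mu)\wedge\theta\;\xi-3\ii\,\mu\wedge\bar\mu\;\beta \, ,\\
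\tfrac{11}2\,\vartheta^1\wedge\vartheta^2\,\xi+\tfrac{17}2\,\theta\wedge\vartheta^1\,\beta \, , \qquad -4\,\theta\wedge\vartheta^2\,\beta \, .
\end{gather*}
Equation \eqref{eq:S6} gives $\ms{P}=-36\ii\,\theta\wedge\bar\mu$. So these are radiative CR data with $\Psi_3=0$ and $\Psi_4=-36\ii$.

Take $\Lambda=-1$, and parametrise $\mc{Y}$ by $y(\xi)=\sinh t$ and $y(\beta)=\sqrt3\cosh t$. By Proposition \ref{prop:data},
\begin{multline}\label{eq:example}
g=2\left|(r-\ii\sinh t)\,\mu-\sqrt3\cosh t\;\theta\right|^2+\left(\dd t-\sqrt3\,\vartheta^1\right)^2+2r\cosh t\;\theta\left(\dd t-\sqrt3\,\vartheta^1\right)\\
-2\sinh t\;\theta\left(\dd r-3\sqrt3\cosh t\;\vartheta^2\right)+\left(r^2+7\sinh^2t\right)\theta^2 \, , \qquad t>0 \, ,
\end{multline}
is a twisting metric of type N with $\mathrm{Ric}=-4g$. The image of $\Omega$ contains $k$, whose iterated covariant derivatives span $\mc{T}$. By Lemma \ref{lem:warp}, $g$ is nowhere a warped extension of a four-dimensional metric.

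\begin{rem}
The metric \eqref{eq:example} falls under the general reduction of \cite{FGR}, but we have not found it in the literature. We do not know whether there are other twisting Einstein metrics of type N in dimension five that are not warped extensions of four-dimensional ones, and in particular whether there are any with $\Lambda\geq0$.
\end{rem}

\appendix
\section{Computation for Proposition \ref{prop:rank}}\label{app}
Suppose that $\Psi_4\neq0$ and that $\xi,\beta,\bar\beta$ are independent on an open set. If $w$ vanished there, \eqref{eq:T7} would give $p=b=0$, contradicting \eqref{eq:T4}. So we may assume $w\neq0$. We abbreviate the subscript $\bar1$ by a prime, and note that $q'=2h$, $h'=b+qw$ and $b'=2wh$.

\subsection{First-order relations}
By \eqref{eq:T7}, we can write $\gamma=e\beta+\bar e\bar\beta+f\xi$, with $f$ real and $\bar e$ of weight $(0,1)$, and
\begin{align*}
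w'&=4\ii\bar ew \, , & w_1&=3\ii p+2\ii ew \, .
\end{align*}
Define
\begin{align*}
M&=|e|^2+2q \, , & Z&=M-c+\ii f \, , & Y&=Z+6b/w \, , & \Gamma&=\ii\bar eZ-\tfrac\ii3ew+4h \, .
\end{align*}
The three components of \eqref{eq:T6}, and equation \eqref{eq:T3}, give
\begin{align*}
(\bar e)'&=\ii\bar e^2-\tfrac\ii3w \, , & e'&=\ii(Z+2q) \, ,\\
f'&=p-\tfrac23ew-\bar e(c-\ii f)-4\ii h \, , & c'&=\ii p+\ii ew-4h \, .
\end{align*}
It follows that
\begin{gather}
Z'=2\ii\bar eZ-2\ii ew+12h \, , \qquad (\bar Z)'=2\ii\bar eM-2\ii p-\tfrac{2\ii}3ew+4h \, , \nonumber\\
M'=\ii\bar eM+\Gamma \, , \qquad Y'=-4\ii\bar eY+6\Gamma \, , \qquad \Gamma'=3\ii\bar e\Gamma+\tfrac13w(2Y+7M) \, . \label{eq:A1}
\end{gather}
Since $w_{1\bar1}=3\ii p'-2w(Z+2q+4|e|^2)$, the $\xi$-component of \eqref{eq:T7} reads
\begin{align*}
w_0=\tfrac12p'+4\ii b+\tfrac{5\ii}3wZ-2\ii qw \, .
\end{align*}
Then \eqref{eq:T4} becomes $\Psi_4=\frac{5\ii}3wY$. In particular, $Y\neq0$.

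\subsection{Commutators}
We apply \eqref{eq:C1} to $w$ and to $\bar e$, using $(\bar e)_1=-\ii(\bar Z+2q)$ and $2c=2M-Z-\bar Z$. This gives
\begin{align}
p'&=3\ii\bar ep-\tfrac\ii3w(Y+6M) \, , \label{eq:A2}\\
2\ii\bar e_0&=3p+\tfrac43ew+8\ii h+2\bar e(M-Z) \, . \nonumber
\end{align}
Hence $w_0/w=\frac{3\ii}2\bar ep/w+\ii(\frac12Y+Z-M-2q)$, and therefore
\begin{align*}
(w_0/w)'=\tfrac12p+\tfrac83ew+16\ii h+\bar e\left(\tfrac52Y+4M-4Z\right) \, .
\end{align*}
Relation \eqref{eq:C2} applied to $w$ reads $4\ii\bar e_0-(w_0/w)'=-2p$. It now reduces to
\begin{align}\label{eq:A3}
3p=\bar eY \, .
\end{align}

\subsection{Elimination}
Put $\varepsilon=\ii\bar e$, $v=w/3$ and $\Delta=\Gamma-\varepsilon Y$. Then $\varepsilon'=\varepsilon^2+v$ and $v'=4\varepsilon v$, and \eqref{eq:A1} becomes
\begin{align*}
M'&=\varepsilon(M+Y)+\Delta \, , & Y'&=2\varepsilon Y+6\Delta \, , & \Delta'&=-3\varepsilon\Delta+v(Y+7M) \, .
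\end{align*}
Differentiating \eqref{eq:A3} and using \eqref{eq:A2} gives the first of the following equations. Each of the others is the derivative of the preceding one, simplified by means of the first:
\begin{align*}
3\varepsilon\Delta&=v(Y+9M) \, ,\\
6\Delta&=-7\varepsilon(Y+3M) \, ,\\
0&=21\varepsilon^2(Y+M)+v(14Y+99M) \, .
\end{align*}
Let $x=\varepsilon^2/v$, which has weight $(0,0)$. Eliminating $\Delta$, we obtain
\begin{align*}
(7x+2)Y+(21x+18)M&=0 \, , & (21x+14)Y+(21x+99)M&=0 \, .
\end{align*}
Since $Y\neq0$, the determinant vanishes, that is, $294x^2-63x+54=0$. So $x$ is locally constant. But $x'=2\varepsilon(1-x)$, which forces $x=0$ or $x=1$, and neither is a root. This contradiction proves Proposition \ref{prop:rank}.

\end{document}
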